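\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Jenkins-Serrin graphs over non-compact domains]{The Jenkins-Serrin problem for translating and Killing graphs over non-compact domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Jenkins-Serrin problem for Killing graphs of prescribed mean curvature, in particular for horizontal translating graphs in $M\times\R$, in every dimension and over domains that need not be compact or complete. A flux condition is always necessary. We prove that it is sufficient for data of finite area. If the domain is balanced at infinity, it is sufficient for all data and the solution is unique. We also show that it is not sufficient in general, and that no growth condition can replace the finiteness of the area.
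\end{abstract}
\maketitle

\section{Introduction}

Consider a domain $\Omega$ in an $n$-dimensional Riemannian manifold, and divide the smooth part of its boundary into three pieces $A$, $B$ and $C$. Given a function $H$ and a continuous function $\varphi\colon C\to\R$, the Jenkins-Serrin problem asks for a solution of
\begin{equation}\label{P}
\begin{cases}
\Div\Big(\dfrac{\nabla u-Z}{\sqrt{w^2+|\nabla u-Z|^2}}\Big)=H&\text{in }\Omega,\\[2mm]
u=+\infty\ \text{ on }A,\qquad u=-\infty\ \text{ on }B,\qquad u=\varphi&\text{on }C.
\end{cases}
\end{equation}
The function $w>0$ and the vector field $Z$ describe the ambient space. Riemannian products correspond to $w=1$, $Z=0$, warped products to $Z=0$, and general Killing submersions to arbitrary $w$ and $Z$.

For minimal graphs over bounded plane domains, H. Jenkins and J. Serrin \cite{JS} showed that solvability is decided by inequalities between the lengths of the sides of inscribed polygons. J. Spruck \cite{Sp} did the same for constant mean curvature. U. Massari \cite{Mas} and E. Giusti \cite{Gi1,Gi2} treated bounded domains of $\R^n$, with sets of finite perimeter in place of polygons. In Riemannian products, bounded domains were studied in \cite{NR,Pi,MRR}, and by M. Eichmair and J. Metzger \cite{EM}, whose method reaches $n\le7$. E. S. Gama, E. Heinonen, J. H. de Lira and F. Mart\'in \cite{GHLM} solved the problem for horizontal translating graphs in $M^2\times\R$ over precompact domains. Their theorem was extended by A. Del Prete, J. M. Manzano and B. Nelli \cite{DMN} to minimal graphs in all three-dimensional Killing submersions, again over precompact domains. This is the closest earlier result that we know.

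Less is known for non-compact domains. P. Collin and H. Rosenberg \cite{CR} treated ideal polygons of $\mathbb H^2$, and L. Mazet, M. M. Rodr\'iguez and H. Rosenberg \cite{MRR} treated more general domains of $\mathbb H^2$, including data on arcs at infinity (which we do not prescribe here). Del Prete \cite{DP} solved the problem with finite data in certain wedges and strips of three-dimensional Killing submersions. In the other direction, Mazet \cite{Maz} proved that no minimal graph over a plane sector takes the values $+\infty$ and $-\infty$ on its two sides.

In this paper the domain is an arbitrary Riemannian manifold with boundary, of any dimension $n\ge2$, with no assumption on its corners, topology or curvature. We formulate a condition (JS) that extends the classical inequalities and does not involve $w$, $Z$ or $\varphi$. Our results are the following.
\begin{enumerate}[(1)]
\item (JS) is necessary for the solvability of \eqref{P}.
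\item (JS) is sufficient if some graph over $\Omega$ has finite area and its boundary values differ from $\varphi$ by an integrable function.
\item (JS) is sufficient for all $w$, $Z$, $\varphi$ if the domain is \emph{balanced}, and then the solution is unique (up to a constant if $C=\varnothing$). Bounded domains and complete domains of sublinear volume growth are balanced. If $C=\varnothing$, being balanced is the classical equality ``$\alpha=\beta$'' in renormalized form, so in this case the classical existence statement holds on every manifold.
\item (JS) is not sufficient in general. It can fail to be so under arbitrarily slow divergence of the area, and in a product under linear growth.
\end{enumerate}
Statements (1)--(3) contain the existence and uniqueness theorems of \cite{GHLM} and \cite{DMN}. They remove the restrictions to $n=2$, to $H=0$ and to precompact domains. We do not give a criterion for solvability when neither (2) nor (3) applies.

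The use of level sets of finite perimeter comes from Massari and Giusti, and the renormalization in (JS) is modelled on the truncation by horocycles in \cite{CR}. The local estimates use known methods, which we credit where they appear. They involve no regularity theory for stable hypersurfaces, so they impose no bound on the dimension. The main point of the proof is that (JS) alone keeps a minimizing sequence bounded in measure. We then deduce (3) from (2) by changing the ambient space far away.

Section \ref{S2} fixes the setting and Section \ref{S3} contains the local theory. The main result, Theorem \ref{main}, is proved in Section \ref{S4}, followed by uniqueness and the consequences for polygons and translators. Section \ref{S5} contains examples and proves (4).

\section{Preliminaries}\label{S2}

\subsection{Killing graphs and translating solitons}
Let $(\PP,h)$ be a Riemannian manifold of dimension $n\ge2$, and give $\PP\times\R$ the metric $\bar g=h+\mu^2(ds-\vartheta)^2$, where $\mu>0$ is a function and $\vartheta$ is a one-form on $\PP$. After a choice of section, every Killing submersion with fibres $\R$ has this form, with Killing field $\p_s$. Put
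\[
g=\mu^{2/(n-1)}h,\qquad w=\mu^{-n/(n-1)},
\]
and let $Z$ be the $g$-dual of $\vartheta$. Every triple $(g,w,Z)$ arises in this way. From now on, norms, gradients and integrals on the base refer to $g$. For a function $u$ write
\[
W_u=\sqrt{w^2+|\nabla u-Z|^2},\qquad X_u=\frac{\nabla u-Z}{W_u}.
\]
The graph $\{s=u\}$ has area $\int W_u$, and the volume element of $\bar g$ is $w^{1/n}dv_g\,ds$. Hence the graph has mean curvature $w^{-1/n}\Div X_u$. Its upward unit normal $\mathbf n$ satisfies $\bar g(\p_s,\mathbf n)=w^{1/n}/W_u$. The equation in \eqref{P} is
\begin{equation}\label{eq}
\Div X_u=H.
\end{equation}

Now let $M^n=S\times_\rho\R$, and let $\PP=S\times\R$ be the vertical slice $\{s=0\}$ of $M\times\R$, with product metric $h_0$, volume element $dv_0$ and height $t$. By T. Ilmanen \cite{Il}, the translators of $M\times\R$ with velocity $c\,\p_t$ are the minimal hypersurfaces for $e^{2ct/n}$ times the product metric. So horizontal translating graphs are the solutions of \eqref{eq} with
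\begin{equation}\label{transl}
H=0,\qquad Z=0,\qquad g=(e^{ct}\rho)^{2/(n-1)}h_0,\qquad w\,dv_g=e^{ct}dv_0.
\end{equation}
For $n=2$, the geodesics and lengths of $g$ are the $f$-geodesics and $f$-lengths of \cite{GHLM}.

\subsection{Admissible domains}
Corners are simply deleted. Thus we work on a connected smooth Riemannian manifold $(N,g)$ with smooth, possibly empty, boundary, which need not be compact or complete. We write $\Omega$ for its interior, $d$ for the distance to $\p N$, $\nu$ for the outer unit normal and $\kappa=\Div_{\p N}\nu$ for the mean curvature of $\p N$.

\begin{Definition}[Admissible domain]
An admissible domain consists of $(N,g)$, a function $H\in C^\infty(N)$ and a partition of $\p N$ into unions of components $A$, $B$, $C$ such that
\[
\kappa=H\ \text{ on }A,\qquad \kappa=-H\ \text{ on }B,\qquad\kappa\ge|H|\ \text{ on }C.
\]
\emph{Data} are a triple $(w,Z,\varphi)$ with $w>0$ and $Z$ smooth on $N$ and $\varphi\in C^0(C)$. A solution of \eqref{P} is a solution $u\in C^\infty(\Omega)$ of \eqref{eq} that has the prescribed limit at every point of $\p N$.
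\end{Definition}

The problem is invariant under the \emph{symmetry} that changes the signs of $u,Z,H,\varphi$ and exchanges $A$ and $B$. The letter $\Lambda$ denotes constants, and $Y$ is a fixed smooth vector field on $N$ with $|Y|\le1$ and $Y=\nu$ on $\p N$.

We have $|X_u|<1$ and $0\le|\nabla u|-\ip{X_u}{\nabla u}\le w+2|Z|$. Hence, if $\eta\ge0$ and $T\ge0$ are Lipschitz and $T$ is non-decreasing, then $\zeta=\eta\,T(u)$ satisfies
\begin{equation}\label{basic}
|\nabla\zeta|-\ip{X_u}{\nabla\zeta}\le T(u)\big(|\nabla\eta|-\ip{X_u}{\nabla\eta}\big)+\eta\,T'(u)(w+2|Z|).
\end{equation}
Strict convexity of the area integrand gives
\begin{equation}\label{mono}
\ip{X_u-X_v}{\nabla u-\nabla v}>0\quad\text{wherever }\nabla u\ne\nabla v.
\end{equation}

We use the standard facts on $BV$ functions from \cite{Gi2}: traces, smooth approximation, the coarea formula, compactness and lower semicontinuity. We also use Green's formula in the form due to G. Anzellotti \cite{An}. If $X$ is smooth in $\Omega$, $|X|\le1$ and $\Div X=H$, then there is a \emph{normal trace} $\theta\in L^\infty(\p N)$ with $|\theta|\le1$ such that
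\begin{equation}\label{green}
\int_\Omega\ip{X}{D\psi}+\int_\Omega H\psi=\int_{\p N}\theta\psi
\end{equation}
for every $\psi\in BV$ with compact support in $N$. Such a support may meet $\p N$. For a solution $u$ of \eqref{eq}, $\theta$ denotes the normal trace of $X_u$.

\section{Local Jenkins-Serrin theory}\label{S3}

\subsection{Flux formula}
Let $T_a$, for $a>0$, be the function that equals $0$ on $(-\infty,a]$, equals $1$ on $[2a,\infty)$, and is affine in between.

\begin{Lemma}\label{flux}
Let $u$ solve \eqref{eq} in $\Omega$.
\begin{enumerate}[(i)]
\item $\arctan u\in W^{1,1}_{\rm loc}(N)$, so $u$ has a trace $u^*\colon\p N\to[-\infty,\infty]$. If $b$ is smooth on $N$ and $T$ is Lipschitz and constant near $+\infty$ and near $-\infty$, then $T(u-b)\in W^{1,1}_{\rm loc}(N)$, with trace $T(u^*-b)$.
\item If $u\to\pm\infty$ on an open subset of $\p N$, then $\theta=\pm1$ a.e.\ on it.
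\end{enumerate}
\end{Lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty(N)$. The functions $\eta_\eps=\eta\min\{d/\eps,1\}$ are bounded in $W^{1,1}$. Testing \eqref{eq} with $\eta_\eps\arctan u$ gives $\int\eta_\eps|\nabla u|/(1+u^2)\le\Lambda$, and we let $\eps\to0$. Locally, $T(u-b)$ is a Lipschitz function of the point and of $\arctan u$. This proves (i).

Suppose that $u\to+\infty$ on $\p N\cap\supp\eta$, and let $\zeta=\eta\,T_a(u)$. Then $\zeta=\eta$ near $\p N$, and by \eqref{green}
\[
\int_{\p N}(1-\theta)\eta=\int\ip{Y-X_u}{\nabla\zeta}+(\Div Y-H)\zeta\le\int\big(|\nabla\zeta|-\ip{X_u}{\nabla\zeta}\big)+\Lambda\int\zeta.
\]
By \eqref{basic}, the right side tends to $0$ as $a\to\infty$. Symmetry gives the other sign.
\end{proof}

\subsection{Interior gradient estimate}
The next lemma is proved by the method of N. Korevaar \cite{Ko}. Results like it and like Proposition \ref{local} appear in \cite{DL}. We include proofs in the form that we need.

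\begin{Lemma}[Gradient estimate]\label{grad}
Let $u$ solve \eqref{eq} in a compact smooth domain $D$, with $|u|\le K$. On compact subsets of the interior of $D$, $|\nabla u|$ is bounded in terms of $K$ and of $g,w,Z,H$. If $u\in C^1(D)$, then $\sup_D|\nabla u|$ is bounded in terms of these and of $\sup_{\p D}|\nabla u|$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the graph, $\Theta=\bar g(\p_s,\mathbf n)>0$ and $\bar H=w^{-1/n}H$. The flow of $\p_s$ preserves $\bar g$ and $\bar H$. So the Jacobi equation gives
\[
\Delta_\Sigma\Theta+\big(|\mathrm{II}|^2+\mathrm{Ric}(\mathbf n,\mathbf n)\big)\Theta=\pm\mathbf n(\bar H)\,\Theta,
\]
and therefore $\Delta_\Sigma\Theta\le\Lambda\Theta$. Let $\Phi$ be a smooth function on the ambient space with $\p_s\Phi$ a positive constant. Since $\bar H$ is bounded, $|\Delta_\Sigma\Phi|\le\Lambda$. Put $\eta=e^{L\Phi}-1$ with $L\ge1$.

At a positive interior maximum of $\eta/\Theta$ on $\Sigma$ we have $\Delta_\Sigma\eta\le(\eta/\Theta)\Delta_\Sigma\Theta\le\Lambda\eta$, which gives $|\nabla^\Sigma\Phi|^2\le\Lambda/L$. At that point
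\[
\p_s\Phi=\bar g(\nabla^\Sigma\Phi,\p_s)+\Theta\,\mathbf n(\Phi)\le\Lambda L^{-1/2}+\Lambda\Theta.
\]
For $L$ large this bounds $\Theta$ from below at the maximum, and so bounds $\eta/\Theta$ everywhere.

For the interior estimate at $x$, take $\Phi=1-\operatorname{dist}(x,\cdot)^2/r^2+(s-K)/(4K)$ over a small ball of radius $r$. On $\Sigma$ it is at least $1/2$ over $x$ and non-positive over the boundary. For the global estimate take $\Phi=s+K+1$. In both cases we conclude from $\Theta=w^{1/n}/W_u$.
\end{proof}

Once the gradient is bounded, \eqref{eq} is uniformly elliptic. Then \cite[Theorems 13.1 and 13.2]{GT} and Schauder theory bound all higher derivatives.

\subsection{Barriers and local existence}
We use the logarithmic barrier of \cite{JS2}.

\begin{Lemma}[Barrier]\label{barrier}
Let $G\subset N$ be compact, with $\kappa\ge-H$ on $\p N$ near $G$. Let $b_0\in C^\infty(N)$ and $K>0$. There are $\eps>0$ and a smooth increasing function $\varrho$ on $[0,\eps]$, with $\varrho(0)=0$ and $\varrho(\eps)\ge K$, such that $b=b_0+\varrho(d)$ satisfies $\Div X_b\le H$ on $G\cap\{d\le\eps\}$.
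\end{Lemma}

\begin{proof}
Write $P=\nabla b-Z=\varrho'\nabla d+(\nabla b_0-Z)$. Then
\[
W_b^3\Div X_b=W_b^2\Div P-\ip{\nabla_PP}{P}-w\ip{\nabla w}{P}.
\]
Suppose that $\varrho'\ge1$ and $\varrho''<0$, so that $W_b=\varrho'+O(1)$. We have $\nabla_{\nabla d}\nabla d=0$, $W_b^2-\ip{P}{\nabla d}^2\ge w^2$ and $\Delta d\le H+\Lambda d$. Hence
\[
W_b^3(\Div X_b-H)\le w^2\varrho''+\Lambda\big(d\,\varrho'^{\,3}+\varrho'^{\,2}\big).
\]
Take $\varrho=L^{-1}\log(1+kd)$ with $L\ge1$. Then $\varrho''=-L\varrho'^{\,2}$ and $d\varrho'\le1$, so the right side is negative for $L$ large. With $\eps=k^{-1/2}$ and $k$ large, $\varrho'\ge1$ on $[0,\eps]$ and $\varrho(\eps)\ge K$.
\end{proof}

\begin{Proposition}[Local existence]\label{local}
Let $D$ be a sufficiently small closed geodesic ball about a point of $\Omega$. For each $\psi\in C^\infty(D)$ there is a solution $v\in C^\infty(D)$ of \eqref{eq} with $v=\psi$ on $\p D$.
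\end{Proposition}

\begin{proof}
Replace $(Z,H,\psi)$ by $(\sigma Z,\sigma H,\sigma\psi)$, where $0\le\sigma\le1$, and let $r$ be the distance to the centre. For $L$ large, $-Lr^2$ is a strict supersolution and $Lr^2$ a strict subsolution at the centre, for all $\sigma$. Take $D$ so small that this holds throughout $D$ and that $\p D$ has mean curvature at least $|H|$.

The maximum principle bounds $|v|$. Lemma \ref{barrier}, applied on $D$ with $b_0=\sigma\psi$, and its symmetric version bound $|\nabla v|$ on $\p D$. Lemma \ref{grad} then bounds all derivatives, uniformly in $\sigma$. The linearized operator has no term of order zero, and $v=0$ solves the problem for $\sigma=0$. The continuity method concludes the proof.
\end{proof}

\subsection{Compactness and boundary values}
Fix a probability measure $m$ on $N$ with continuous positive density. We call a sequence of functions $u_k$ \emph{tight} if
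\[
\lim_{a\to\infty}\ \limsup_{k\to\infty}\ m\{|u_k|>a\}=0.
\]
A constant sequence is tight, so the next result also applies to a single solution.

\begin{Proposition}[Compactness]\label{compact}
Let $U\subset N$ be open and let $u_k$ be a tight sequence of functions that solve \eqref{eq} in $U\cap\Omega$.
\begin{enumerate}[(i)]
\item A subsequence converges smoothly on compact subsets of $U\cap\Omega$ to a solution.
\item Let $a\in\R$ and $p\in U\cap\p N$. Suppose that $\kappa\ge-H$ on $U\cap\p N$ and that $\theta_k=-1$ a.e.\ on $U\cap\{u_k^*>a\}$. Then there is a continuous function $b$ on a neighbourhood of $p$ in $N$ such that $b(p)=a$ and $u_k\le b$ for all large $k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $U_r\Subset U$ be a coordinate ball about an interior point or, in case (ii), a coordinate half-ball about $p$. We first bound $u=u_k$ from above on $U_{r/2}$ by De Giorgi's iteration.

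Fix a level $a_0$, with $a_0\ge a$ in case (ii). Put $a_j=a_0+1-2^{-j}$, $r_j=r(1+2^{-j})/2$ and $V_j=|U_{r_j}\cap\{u>a_j\}|$. Let $\zeta=\eta\,T(u)$. Here $\eta$ is a cutoff supported in $U_{r_j}$ and equal to $1$ on $U_{r_{j+1}}$, and $T$ rises linearly from $0$ at $a_j$ to $1$ at $a_{j+1}$. Since $\theta\zeta\le0$ on $\p N$, \eqref{green} and \eqref{basic} give $\int|\nabla\zeta|\le\Lambda2^jV_j$. The Sobolev inequality yields
\[
V_{j+1}\le(\Lambda2^jV_j)^{n/(n-1)}.
\]
Hence $V_j\to0$ if $V_0\le\eps_0$, where $\eps_0>0$ does not depend on $u$ or $a_0$. By tightness we can choose one $a_0$ for which this holds for all large $k$. Then $u_k\le a_0+1$ on $U_{r/2}$. With symmetry and Lemma \ref{grad}, this proves (i).

For (ii), put $K=a_0+2-a$ and apply Lemma \ref{barrier} with $b_0=a+4K|x|^2/r^2$ in the coordinates of $U_r$. Let $\zeta=\min\{(u_k-b)_+,1\}$ on $G=U_{r/2}\cap\{d<\eps\}$. It vanishes near the boundary of $G$ relative to $N$, and we extend it by zero. By Lemma \ref{flux}(i) and \eqref{green},
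\[
\int\ip{X_{u_k}-X_b}{\nabla\zeta}=\int(\Div X_b-H)\zeta+\int_{\p N}\big(\theta_k-\ip{X_b}{\nu}\big)\zeta\le0,
\]
because $\theta_k=-1$ where the trace of $\zeta$ is positive. By \eqref{mono}, $\nabla\zeta=0$. So $\zeta=0$, that is, $u_k\le b$ on $G$.
\end{proof}

\section{Existence of Jenkins-Serrin graphs}\label{S4}

Let $N$ be an admissible domain. For $0\le\psi\in BV$ with compact support in $N$, set
\[
J_+(\psi)=\int|D\psi|+\int H\psi-\int_A\psi+\int_{B\cup C}\psi,\qquad
J_-(\psi)=\int|D\psi|-\int H\psi-\int_B\psi+\int_{A\cup C}\psi.
\]
A \emph{test set} is a set $E$ of finite perimeter that is relatively compact in $N$. Let $\alpha(E)=\int_A\chi_E$ and $\beta(E)=\int_B\chi_E$, and let $\gamma(E)=\int_\Omega|D\chi_E|+\int_{\p N}\chi_E$ be its full perimeter. Writing $J_\pm(E)=J_\pm(\chi_E)$, we recover the classical expressions
\begin{equation}\label{classical}
J_+(E)=\gamma(E)-2\alpha(E)+\int_EH,\qquad J_-(E)=\gamma(E)-2\beta(E)-\int_EH.
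\end{equation}
By the coarea formula,
\begin{equation}\label{coarea}
J_\pm(\psi)=\int_0^\infty J_\pm(\{\psi>a\})\,da.
\end{equation}
For a general measurable set $E\subset\Omega$ the terms of \eqref{classical} may be infinite. We renormalize them by
\[
\bar J_\pm(E)=\inf\Big\{\liminf_{k\to\infty}J_\pm(E_k):\ E_k\text{ test sets},\ \chi_{E_k}\to\chi_E\text{ in }L^1_{\rm loc}(\Omega)\Big\}.
\]
We call $E$ \emph{trivial} if $m(E)=0$, or if $C=\varnothing$ and $m(E)=1$. The Jenkins-Serrin condition is
\begin{equation}\tag{JS}
\bar J_+(E)>0\quad\text{and}\quad\bar J_-(E)>0\qquad\text{for every non-trivial }E.
\end{equation}

\begin{Definition}
The data have \emph{finite area} if $\int_\Omega W_v+\int_C|v-\varphi|<\infty$ for some $v\in C^\infty(N)$.

The domain is \emph{balanced} if there are compactly supported Lipschitz functions $\eta_j^\pm\colon N\to[0,1]$, converging to $1$ in $L^1_{\rm loc}(\Omega)$, such that $\limsup_j\mathcal E_j\le0$, where
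\[
\mathcal E_j=J_+(\eta_j^+)+J_-(\eta_j^-)-2\int_C\min\{\eta_j^+,\eta_j^-\}.
\]
It is \emph{thin} if there are compactly supported Lipschitz functions $\eta_j\colon N\to[0,1]$, equal to $1$ on any given compact set for large $j$, with $\int|\nabla\eta_j|\to0$.
\end{Definition}

A thin domain is balanced, since $\eta_j^\pm=\eta_j$ gives $\mathcal E_j=2\int|\nabla\eta_j|$. If $C=\varnothing$ and $\bar J_+(\Omega)=\bar J_-(\Omega)=0$, then the domain is also balanced, as one sees by approximating test sets by smooth functions.

\begin{Theorem}[Existence]\label{main}
Let $N$ be an admissible domain of dimension $n\ge2$.
\begin{enumerate}[(a)]
\item If \eqref{P} has a solution for some data, then {\rm(JS)} holds.
\item If {\rm(JS)} holds, then \eqref{P} has a solution for all data of finite area.
\item If {\rm(JS)} holds and $N$ is balanced, then \eqref{P} has a solution for all data.
\end{enumerate}
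In particular, if $C=\varnothing$, $\bar J_\pm(\Omega)=0$ and $\bar J_\pm(E)>0$ whenever $0<m(E)<1$, then \eqref{P} has a solution for all $w$ and $Z$.
\end{Theorem}

We need two lemmas. Suppose that $X$ is as in \eqref{green}, with $\theta=1$ on $A$ and $\theta=-1$ on $B$. Then \eqref{green} gives
\begin{equation}\label{calib}
J_\pm(\psi)=\int\big(|D\psi|\mp\ip{X}{D\psi}\big)+\int_C(1\pm\theta)\psi.
\end{equation}
Since $(1+\theta)\eta_j^++(1-\theta)\eta_j^-\ge2\min\{\eta_j^+,\eta_j^-\}$, it follows that
\begin{equation}\label{ends}
\int\big(|\nabla\eta_j^\pm|\mp\ip{X}{\nabla\eta_j^\pm}\big)\le\mathcal E_j.
\end{equation}

\begin{Lemma}\label{field}
Suppose that $X$ is smooth in $\Omega$, $|X|<1$, $\Div X=H$, $\theta=1$ on $A$ and $\theta=-1$ on $B$. If $C\ne\varnothing$, suppose also that $\theta$ is neither a.e.\ $1$ nor a.e.\ $-1$ on $C$. Then {\rm(JS)} holds.
\end{Lemma}

\begin{proof}
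By \eqref{calib}, $J_+\ge0$. Suppose that $\bar J_+(E)=0$, and take test sets $E_k\to E$ with $J_+(E_k)\to0$. Write $\chi_k=\chi_{E_k}$. As $|X|<1$, \eqref{calib} shows that $|D\chi_k|\to0$ on compact subsets of $\Omega$. So $m(E)$ is $0$ or $1$.

Suppose that $m(E)=1$ and $C\neq\varnothing$. Let $\eta\in C_c^\infty(N\setminus(A\cup B))$ with $0\le\eta\le1$. Using \eqref{calib} and $|D\chi_k|\ge-\ip{Y}{D\chi_k}$, we get
\[
J_+(E_k)\ge-\int\eta\ip{X+Y}{D\chi_k}+\int_C\eta(1+\theta)\chi_k=\int\chi_k\Div\big(\eta(X+Y)\big).
\]
The right side tends to $\int_C\eta(1+\theta)$. Hence $\theta=-1$ a.e.\ on $C$, a contradiction. The argument for $J_-$ is symmetric.
\end{proof}

\begin{Lemma}\label{quant}
Assume {\rm(JS)}. Then $J_\pm\ge0$ on test sets. For each $\eps>0$ there is $\delta>0$ with the following property. If $E$ is a test set and $\min\{J_+(E),J_-(E)\}<\delta$, then either $m(E)<\eps$, or $C=\varnothing$ and $m(E)>1-\eps$.
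\end{Lemma}

\begin{proof}
For non-trivial test sets $J_\pm\ge\bar J_\pm>0$, and for null sets $J_\pm=0$. If $\Omega$ is itself a trivial test set, remove a ball and let its radius tend to zero. This proves the first claim.

For a smooth open ball $D\Subset\Omega$, it follows that
\[
0\le J_\pm(E\setminus D)\le J_\pm(E)-\int_D|D\chi_E|+|\p D|+\int_D|H|.
\]
So a sequence of test sets on which $J_+$ or $J_-$ tends to $0$ has locally bounded perimeter, and a subsequence converges in $L^1_{\rm loc}(\Omega)$. By (JS) the limit is trivial. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part (a).} Let $u$ be a solution. By Lemma \ref{flux}, $\theta=1$ on $A$ and $\theta=-1$ on $B$. If $C\ne\varnothing$ and $\theta=-1$ a.e.\ on $C$, then Proposition \ref{compact}(ii) applies at $p\in C$ with any $a<\varphi(p)$, which contradicts $u\to\varphi(p)$. By symmetry, $\theta$ is not a.e.\ $1$ on $C$ either. Lemma \ref{field} applies to $X_u$.

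\medskip
\noindent\textbf{Part (b).} Replacing $(u,Z,\varphi)$ by $(u-v,Z-\nabla v,\varphi-v)$, we may assume that $\Lambda_0=\int(w+|Z|)+\int_C|\varphi|$ is finite. For Lipschitz $\psi$ with compact support in $N$, put
\[
\mathcal F(\psi)=\int W_\psi+\int H\psi-\int_A\psi+\int_B\psi+\int_C|\psi-\varphi|.
\]
Then $\mathcal F(\psi)\ge J_+(\psi_+)+J_-(\psi_-)-\Lambda_0\ge-\Lambda_0$. Choose a minimizing sequence $\psi_k\in C_c^\infty(N)$, and let $\eps_k=\mathcal F(\psi_k)-\inf\mathcal F$. Let $z_k=0$ if $C\ne\varnothing$. If $C=\varnothing$, let $z_k$ be a median of $\psi_k$ with respect to $m$.

\smallskip
\emph{Step 1: $\psi_k-z_k$ is tight.} By \eqref{coarea},
\[
\int_0^\infty\big(J_+(\{\psi_k>a\})+J_-(\{\psi_k<-a\})\big)\,da\le\Lambda.
\]
Fix $\eps<1/2$ and take $\delta$ from Lemma \ref{quant}. For all $a\in\R$ outside a set of measure $\Lambda/\delta$, the level $\{\psi_k=a\}$ is null and the lemma applies to $\{\psi_k>a\}$ if $a>0$, and to $\{\psi_k<a\}$ if $a<0$. Choose such values $a^-<z_k<a^+$ within distance $R=\Lambda/\delta+1$ of $z_k$.

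If $C\ne\varnothing$, then $\{\psi_k>a^+\}$ and $\{\psi_k<a^-\}$ have measure less than $\eps$. If $C=\varnothing$, their measures lie outside $[\eps,1-\eps]$ and are at most $1/2$, so the same conclusion holds. Thus $m\{|\psi_k-z_k|>R\}<2\eps$ for all $k$. This argument uses only that $\mathcal F(\psi_k)$ is bounded.

\smallskip
\emph{Step 2: convergence in the interior.} Let $D$ be a ball as in Proposition \ref{local}. Let $v_k$ equal $\psi_k$ outside $D$ and solve \eqref{eq} in $D$ with the same boundary values. Testing the equation of $v_k$ with $\psi_k-v_k$ gives
\begin{equation}\label{gap}
\int_D\big(W_{\psi_k}-W_{v_k}-\ip{X_{v_k}}{\nabla\psi_k-\nabla v_k}\big)=\mathcal F(\psi_k)-\mathcal F(v_k)\le\eps_k.
\end{equation}
The integrand is non-negative by convexity, so $\mathcal F(v_k)\le\mathcal F(\psi_k)$. By Step 1, $v_k$ is tight after subtracting suitable constants. These differ from $z_k$ by a bounded amount, since $v_k=\psi_k$ on a fixed set of positive measure. By Proposition \ref{compact}(i), a subsequence of $v_k-z_k$ converges smoothly in the interior of $D$ to a solution.

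On a compact subset of that interior, $\nabla v_k$ is bounded. So the integrand of \eqref{gap} is at least $\Lambda^{-1}\min\{q,q^2\}$ there, where $q=|\nabla\psi_k-\nabla v_k|$. Hence $\nabla\psi_k-\nabla v_k\to0$ in $L^1_{\rm loc}$. By the Poincar\'e inequality and tightness, a subsequence of $\psi_k-z_k$ converges in $W^{1,1}_{\rm loc}$ of the interior of $D$ to a smooth solution.

Cover $\Omega$ by the interiors of countably many such balls and take a diagonal subsequence. We obtain a solution $u\in C^\infty(\Omega)$ of \eqref{eq} such that $\psi_k-z_k\to u$ and $\nabla\psi_k\to\nabla u$ almost everywhere.

\smallskip
\emph{Step 3: boundary values.} Let $p\in B\cup C$ and $a\in\R$, with $a>\varphi(p)$ if $p\in C$. Choose $\eta\in C_c^\infty(N\setminus A)$ with $0\le\eta\le1$, $\eta(p)>0$ and $\varphi\le a$ on $C\cap\supp\eta$. Let $T$ be smooth, with $0\le T'\le1$, zero on $(-\infty,0]$, positive on $(0,\infty)$ and constant near $+\infty$. Put
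\[
\zeta_k=\eta\,T(\psi_k-z_k-a),\qquad\zeta=\eta\,T(u-a).
\]
Choose $\tau_k\in(0,1]$ with $\tau_k\to0$ and $\eps_k/\tau_k\to0$.

At points of $C$ where $\zeta_k>0$ we have $\psi_k-\tau_k\zeta_k\ge a\ge\varphi$. So passing from $\psi_k$ to $\psi_k-\tau_k\zeta_k$ lowers the boundary terms of $\mathcal F$ by exactly $\tau_k\int_{\p N}\zeta_k=\tau_k\int\Div(\zeta_kY)$. As $\mathcal F(\psi_k)-\mathcal F(\psi_k-\tau_k\zeta_k)\le\eps_k$, we get
\begin{equation}\label{fatou}
\int\Big(\frac{W_{\psi_k}-W_{\psi_k-\tau_k\zeta_k}}{\tau_k}+\ip{Y}{\nabla\zeta_k}+(H+\Div Y)\zeta_k\Big)\le\frac{\eps_k}{\tau_k}.
\end{equation}
Write $\nabla\zeta_k=\lambda_k(\nabla\psi_k-Z)+Q_k$, where $\lambda_k=\eta T'\in[0,1]$ and $Q_k$ is uniformly bounded. By convexity,
\[
W_{\psi_k-\tau_k\zeta_k}\le(1-\tau_k\lambda_k)W_{\psi_k}+\tau_k(w+|Q_k|).
\]
Hence the first two terms in \eqref{fatou} add up to at least $-w-2|Q_k|$. The integrand is supported in $\supp\eta$, so Fatou's lemma applies. With Lemma \ref{flux}(i) and \eqref{green} it gives
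\[
\int_{\p N}(1+\theta)\zeta=\int\ip{X_u+Y}{\nabla\zeta}+(H+\Div Y)\zeta\le0.
\]
Thus $\theta=-1$ a.e.\ on $\{u^*>a\}$ near $p$, and Proposition \ref{compact}(ii) gives $\limsup_{x\to p}u\le a$. Therefore $u\to-\infty$ on $B$ and $\limsup u\le\varphi$ on $C$. By symmetry, $u\to+\infty$ on $A$ and $\liminf u\ge\varphi$ on $C$.

\medskip
\noindent\textbf{Part (c).} Let $\xi_k\in C_c^\infty(N)$ take values in $[0,1]$ and equal $1$ on any given compact set for large $k$. Let $w_0$ be smooth, positive and integrable. The data
\[
\big(\xi_kw+(1-\xi_k)w_0,\ \xi_kZ,\ \xi_k\varphi\big)
\]
have finite area. Since (JS) does not depend on the data, part (b) gives a solution $u_k$ for them. If $C=\varnothing$, normalize $u_k$ to have median $0$. We show that $u_k$ is tight.

Fix $\eps<1/2$ and take $\delta$ from Lemma \ref{quant}. Choose $j$ such that $\mathcal E_j<\delta/4$ and $\eta=\eta_j^+$ satisfies $m\{\eta<1/2\}<\eps$. Then choose $a>0$ such that $a>|\varphi|$ on $C\cap\supp\eta$ and $\int\eta(w+2|Z|)<a\delta/4$. For large $k$ the data are unchanged near $\supp\eta$, and $\zeta=\eta\,T_a(u_k)$ vanishes on $C$. By \eqref{calib}, \eqref{basic} and \eqref{ends},
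\[
J_+(\zeta)=\int\big(|\nabla\zeta|-\ip{X_{u_k}}{\nabla\zeta}\big)\le\mathcal E_j+\frac1a\int\eta(w+2|Z|)<\frac\delta2.
\]
By \eqref{coarea}, some set $E=\{\zeta>\lambda\}$ with $0<\lambda<1/2$ has $J_+(E)<\delta$. It lies in $\{u_k>0\}$, so $m(E)\le1/2$ if $C=\varnothing$. In either case $m(E)<\eps$. Since $E$ contains $\{u_k\ge2a\}\cap\{\eta\ge1/2\}$, we get $m\{u_k\ge2a\}<2\eps$. The symmetric argument with $\eta_j^-$ completes the proof of tightness.

By Proposition \ref{compact}(i), a subsequence converges to a solution $u$ of \eqref{eq} in $\Omega$. Let $p$ and $a$ be as in Step 3. For large $k$, the set $\{u_k^*>a\}$ misses a fixed neighbourhood of $p$. So Proposition \ref{compact}(ii) gives $\limsup_{x\to p}u\le a$. With symmetry, $u$ solves \eqref{P}.
\end{proof}

Uniqueness follows from a flux argument of the type used in \cite{JS,Sp}, with \eqref{ends} controlling the error at infinity.

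\begin{Theorem}[Uniqueness]\label{uniq}
Let $N$ be balanced. Let $u_1,u_2$ be solutions of \eqref{eq} that both tend to $+\infty$ on $A$ and to $-\infty$ on $B$. If $C=\varnothing$, then $u_1-u_2$ is constant. If $C\ne\varnothing$ and $\limsup(u_1-u_2)\le0$ at each point of $C$, then $u_1\le u_2$.
\end{Theorem}

\begin{proof}
Let $\zeta=\frac12+\frac1\pi\arctan(u_1-u_2)$ if $C=\varnothing$. Otherwise let $\zeta=T_a(u_1-u_2)$ with $a>0$, which vanishes near $C$. Put $V=X_{u_1}-X_{u_2}$ and $\eta=\eta_j^+$. Testing $\Div V=0$ with $\eta\zeta\min\{d/\eps,1\}$ gives
\[
\int\eta\min\{d/\eps,1\}\ip{V}{\nabla\zeta}\le\int|\ip{V}{\nabla\eta}|+\frac1\eps\int_{\{d<\eps\}}\eta\zeta\,|\ip{V}{\nabla d}|.
\]
The first term on the right is at most $2\mathcal E_j$ by \eqref{ends}. Near $A$ we have $|\ip{V}{\nabla d}|\le\sum_i(1+\ip{X_{u_i}}{\nabla d})$. Applying \eqref{green} to $\eta(1-d/\eps)_+$ near $A$ shows that
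\[
\frac1\eps\int_{\{\operatorname{dist}(\cdot,A)<\eps\}}\eta\big(1+\ip{X_{u_i}}{\nabla d}\big)\longrightarrow\int_A\eta(1-\theta_i)=0.
\]
The same argument with the opposite sign works near $B$. Letting $\eps\to0$ and then $j\to\infty$, we conclude from \eqref{mono} that $\zeta$ is constant. If $C\ne\varnothing$ the constant is $0$, and we let $a\to0$.
\end{proof}

We now show that (JS) takes its classical form when the boundary is finite. In dimension two, an \emph{inscribed polygon} is a subdomain bounded by finitely many edges of $\Omega$, geodesic chords joining vertices, and closed geodesics.

\begin{Proposition}\label{class}
Let $N$ be an admissible domain.
\begin{enumerate}[(i)]
\item Suppose that $N=\overline\Omega\setminus V$, where $\Omega$ is precompact in a Riemannian manifold and $V\subset\p\Omega$ is closed with $\mathcal H^{n-1}(V)=0$. Then $N$ is thin.
\item If $N$ is thin and $|A|+|B|+\int|H|<\infty$, then $\bar J_\pm(E)$ is given by \eqref{classical} for every $E$, with $\gamma(E)=\infty$ allowed.
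\item In {\rm(i)}, let $n=2$ and $H=0$, with finitely many vertices and finitely many edges of finite length. Then {\rm(JS)} holds if and only if $2\alpha<\gamma$ and $2\beta<\gamma$ for every non-trivial inscribed polygon and, in case $C=\varnothing$, $\alpha(\Omega)=\beta(\Omega)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Cover $V$ by finitely many balls centred on $V$ with $\sum r_i^{n-1}$ small. The minimum $\eta$ of the standard cutoffs that vanish on these balls and equal $1$ outside their doubles has $\int|\nabla\eta|\le\Lambda\sum r_i^{n-1}$.

(ii) Attach open exterior collars to $\p N$, and let $\tilde E$ be the union of $E$ with the collar of $A$. Define $J_+(E)$ by \eqref{classical}. Then
\[
J_+(E)=\operatorname{Per}(\tilde E)-|A|+\int_EH,
\]
which is lower semicontinuous. So $\bar J_+\ge J_+$. Conversely, $J_+(\eta_j\chi_E)\le J_+(E)+o(1)$. By \eqref{coarea} the same bound holds for some test set $E\cap\{\eta_j>\lambda_j\}$ with $0<\lambda_j<1$, and these sets converge to $E$. The case of $J_-$ is symmetric.

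(iii) Necessity follows from (ii), since $J_\pm(\Omega)=\pm(\beta(\Omega)-\alpha(\Omega))\ge0$ when $C=\varnothing$. Conversely, assume the conditions on polygons, so that $J_+=0$ on trivial sets. Suppose that $J_+\le0$ on some non-trivial set. By compactness and lower semicontinuity, $J_+$ has a minimizer $E$, and we may take $E$ non-trivial.

The set $\tilde E$ minimizes perimeter with the collars as smooth obstacles. In dimension two the boundary of such a set is an embedded $C^1$ curve \cite{Ta}, and it is geodesic away from the obstacles. A geodesic tangent to the convex curve $\p N$ cannot enter $\Omega$ at the point of tangency. So each component of $\p\tilde E$ is a whole edge or a geodesic contained in $\Omega$. A geodesic component has finite length and is closed in $N$, so it is a closed geodesic or it joins vertices. The lengths of such geodesics are bounded below, so there are finitely many.

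Hence the components of $E$ are non-trivial inscribed polygons with no common sides. Their values of $J_+$ are positive and add up to $J_+(E)\le0$, a contradiction. The same argument applies to $J_-$.
\end{proof}

\begin{Corollary}[Translating horizontal graphs]\label{cor}
Let $M^n=S\times_\rho\R$ with $S$ complete and $n\ge2$. Let $\Omega\subset\PP=S\times\R$ be a domain and $V\subset\p\Omega$ a closed set with $\mathcal H^{n-1}(V)=0$. Suppose that $N=\overline\Omega\setminus V$ is admissible for \eqref{transl}, and let $B_R$ denote concentric $h_0$-balls. Assume one of the following:
\[
\text{\rm(i)}\ \liminf_{R\to\infty}\int_{\Omega\cap(B_{R+1}\setminus B_R)}e^{ct}\rho\,dv_0=0;\qquad
\text{\rm(ii)}\ \int_\Omega e^{ct}dv_0+\int_C|\varphi|<\infty.
\]
Then there is a translating horizontal graph with boundary values $+\infty$, $-\infty$, $\varphi$ on $A$, $B$, $C$ if and only if {\rm(JS)} holds. Under {\rm(i)} it is unique, up to a constant if $C=\varnothing$.
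\end{Corollary}

\begin{proof}
We have $|\nabla\eta|\,dv_g=e^{ct}\rho\,|d\eta|_{h_0}dv_0$. So under (i), radial cutoffs multiplied by those of Proposition \ref{class}(i) show that $N$ is thin. Under (ii) the data have finite area, with $v=0$. Apply Theorems \ref{main} and \ref{uniq}.
\end{proof}

\begin{Remark}
Theorems \ref{main} and \ref{uniq} and Proposition \ref{class} give the Jenkins-Serrin theorem of \cite{DMN}. For translators with $n=2$ and $c\neq0$ there are no closed geodesics, because $e^{2ct}\rho^2\dot t$ has derivative $c$ along a unit speed geodesic of $g$. So we also obtain \cite[Theorem 4.1]{GHLM}, where $\Omega$ itself must be excluded from the strict inequalities if $C=\varnothing$. The hypotheses made there on adjacent edges and on one-sided bounds for $\varphi$ are not needed.
\end{Remark}

\section{Examples and sharpness}\label{S5}

On an oriented surface, the rotated gradient $\nabla^\perp\psi$ is divergence free, has norm $|\nabla\psi|$, and has the tangential derivative of $\psi$ as its normal trace. We use such fields in Lemma \ref{field}.

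\subsection{Translators in Euclidean space and in $\mathbb H^2\times\R$}
Take $c=1$ and $\rho=1$. For $n=2$, the substitution $r=e^t$ turns $g=e^{2t}(dx^2+dt^2)$ into the flat metric $dr^2+r^2dx^2$. Vertical lines become rays from the origin, and grim reaper curves become the other straight lines.

\smallskip
\noindent\textbf{Ends pointing down.} Let $\Omega=(0,\ell)\times(-\infty,0)$ for any $\ell>0$, with $A=\{x=\ell\}$, $B=\{x=0\}$ and $C=\{t=0\}$. Put $\psi=r\cos q$, where $q=\eps\sin(\pi x/\ell)$ and $\eps$ is small. Then $|\nabla\psi|^2=\cos^2q+q'^2\sin^2q<1$ for $0<x<\ell$, and $\psi=r$ on $A\cup B$. So (JS) holds. By Corollary \ref{cor} there is a unique translating graph for every continuous $\varphi$.

In $\R^{n+1}$ with $n\ge3$, take $\Omega=(-\frac\pi2,\frac\pi2)^2\times(0,1)^{n-3}\times(-\infty,0)$. Prescribe $\pm\infty$ alternately on the four faces over the sides of the square. Scherk's function $\log(\cos x_1/\cos x_2)$ is a solution for one choice of $\varphi$, so (JS) holds. Hence there is a unique translating graph for every continuous $\varphi$ on the remaining faces.

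\smallskip
\noindent\textbf{Ends pointing up.} In the flat coordinates $(y_1,y_2)=(r\cos x,r\sin x)$, let $\Omega=(1,\infty)\times(1,2)$. This is a cusp between two asymptotic grim reapers. It has infinite weighted area and is not thin. Put $A=\{y_2=2\}$, $B=\{y_2=1\}$ and $C=\{y_1=1\}$. The helicoid $(y_1-1)\tan\pi(y_2-\frac32)$ solves \eqref{P} for $w=1$, so (JS) holds.

Let $\eta^\pm=1-T_1\big(y_1-2L\mp L(y_2-1)\big)$, cut off in the same way near the two vertices. Up to an arbitrarily small error, these functions give $\mathcal E=2\sqrt{L^2+1}-2L$, which tends to $0$ as $L\to\infty$. So $\Omega$ is balanced, and there is a unique translating graph for every continuous $\varphi$.

For $\mathbb H^2=\R\times_{e^x}\R$, the metric $g=e^{2(ct+x)}(dx^2+dt^2)$ is isometric to the one above. As (JS) and balance depend only on $g$ and the partition, both planar examples also yield translators in $\mathbb H^2\times\R$.

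\smallskip
\noindent\textbf{A domain with no solution.} Let $\Omega=(0,\ell)\times\R$ with $0<\ell<\pi$, and put $A=\{x=\ell\}$, $C=\{x=0\}$ and $\varphi=0$. The function $\psi=r\cos\frac{\ell-x}2$ shows that (JS) holds. We claim that there is no translating graph in $\R^3$ with these boundary values. The role of the width $\pi$ is familiar from \cite{HMW,GMM}.

Suppose that $u$ is such a graph. The domains $\Omega_\tau=\Omega\cap\{e^{t-\tau}\cos(x-\ell/2)<1\}$ are flat triangles. Fix $k>0$. By Theorem \ref{main} and Proposition \ref{class}, there is a solution $v$ on $\Omega_0$ with the values $0$ on $x=0$, $k$ on $x=\ell$ and $-\infty$ on the third side. Theorem \ref{uniq}, applied on $\Omega_\tau$ with the whole boundary as $C$, shows that $v(x,t-\tau)$ is non-decreasing in $\tau$ and is at most $\min\{u,kx/\ell\}$.

The limit as $\tau\to\infty$ is a solution independent of $t$, so it is affine in $x$. It lies above $v(\cdot,-1)$, so it is at least $kx/\ell$. Thus $u\ge kx/\ell$ for every $k$, which is impossible.

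\subsection{Sharpness of the hypotheses}
On the following domain, solvability is decided exactly by the finiteness of the area.

\begin{Proposition}\label{sharp}
Let $N=\R\times[0,1]$, $A=\{y=1\}$, $B=\varnothing$, $C=\{y=0\}$, $H=0$ and
\[
g=F(y)^2dx^2+\sigma(x)^2dy^2,\qquad F=1+\sin^2\pi y,\qquad\sigma=\frac{e^x}{1+e^x}.
\]
Then $N$ is admissible and satisfies {\rm(JS)}. Let $Z=0$ and $\varphi=0$, and let $w=w(x)$ be bounded and non-increasing. Then \eqref{P} has a solution if and only if $\int_0^\infty w\,dx<\infty$.
\end{Proposition}

\begin{proof}
Both edges are geodesics, as $F'(0)=F'(1)=0$. The field $\nabla^\perp\psi=(\psi_x\p_y-\psi_y\p_x)/(F\sigma)$ has normal trace $\psi_x$ on $A$ and $-\psi_x$ on $C$. Let $\chi(y)\in[0,1]$ be smooth, equal to $1$ for $y\le1/3$ and to $0$ for $y\ge2/3$. For small $\eps$, the function $\psi_0=x-\eps\sigma\chi$ satisfies
\[
|\nabla\psi_0|^2=\frac{(1-\eps\sigma'\chi)^2}{F^2}+\eps^2\chi'^2<1\qquad\text{for }0\le y<1.
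\]
So (JS) holds by Lemma \ref{field}. If $\int_0^\infty w<\infty$, the data have finite area and Theorem \ref{main}(b) gives a solution.

Conversely, let $u$ be a solution. Write $X_u=\nabla^\perp\psi$, where $|\nabla\psi|<1$. By Lemma \ref{flux} we may normalize $\psi=x$ on $A$. Then $e=x-\psi$ vanishes on $A$ and $|e_y|\le\sigma$, so $|e|\le\sigma(x)(1-y)$. The function $e(x,0)$ is non-decreasing and tends to $0$ as $x\to-\infty$. It is not identically zero, because $\theta$ is not a.e.\ $-1$ on $C$ by the proof of Theorem \ref{main}(a). So there are $\delta>0$ and $x_0\ge0$ with $e(x,0)\ge2\delta$ for $x\ge x_0$.

For $R>x_0$, let $\tilde\psi=\max\{\psi,\min\{x,R\}-\delta\}$. Then $|\nabla\tilde\psi|\le1$, and $\tilde\psi-\psi=(e-\delta-(x-R)_+)_+$ has compact support in $\{x\le R+1\}\setminus A$. Put $\omega=(1-|\nabla\psi|^2)^{1/2}=w/W_u$ and $\tilde\omega=(1-|\nabla\tilde\psi|^2)^{1/2}$. By the Cauchy-Schwarz inequality,
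\[
w\tilde\omega+\ip{\nabla u}{\nabla^\perp\tilde\psi}\le W_u=w\omega+\ip{\nabla u}{\nabla^\perp\psi}.
\]
Near the support of $\tilde\psi-\psi$, the function $u$ is bounded, lies in $W^{1,1}$ by Lemma \ref{flux}, and has zero trace. Hence $\int\ip{\nabla u}{\nabla^\perp(\tilde\psi-\psi)}=0$, and so $\int w(\tilde\omega-\omega)\le0$.

The regions $x<x_0$ and $R<x<R+1$ have weighted area bounded independently of $R$. On $U=\{e>\delta,\ x_0<x<R\}$ we have $\tilde\omega=\omega_*:=(1-F^{-2})^{1/2}$. Therefore
\begin{equation}\label{comp}
\int_Uw\,(\omega_*-\omega)\,F\sigma\,dx\,dy\le\Lambda,
\end{equation}
with $\Lambda$ independent of $R$. Now let $0<\eps<1$ and $q=\omega_*+\eps\in[\eps,2]$. Since $\omega^2\le\omega_*^2+2e_x/F^2-e_y^2$,
\[
\omega\le\frac{\omega^2+q^2}{2q}\le\omega_*+\eps+\frac{e_x}{qF^2}-\frac{e_y^2}4.
\]
Put $\bar e=(e-\delta)_+$. For $x\ge x_0$ we have $\int_0^1\bar e_y^2\,dy\ge\delta^2$ and $1/2\le F\sigma\le2$. So \eqref{comp} gives
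\[
\Big(\frac{\delta^2}8-2\eps\Big)\int_{x_0}^Rw\,dx\le\Lambda+\int_0^1\frac1{qF}\int_{x_0}^Rw\sigma\,\bar e_x\,dx\,dy.
\]
The function $w\sigma$ has bounded variation and $0\le\bar e\le1$. Integration by parts therefore bounds the last term independently of $R$. Taking $\eps=\delta^2/32$, we conclude that $\int_0^\infty w\,dx<\infty$.
\end{proof}

\begin{Remark}
Given any function $\mathcal V(R)\to\infty$, we can choose $w$ in Proposition \ref{sharp} with $\int_0^\infty w=\infty$ and with the weighted area of $\{x<R\}$ at most $\mathcal V(R)$ for large $R$. So no growth condition can replace finiteness in Theorem \ref{main}(b).

For $w\equiv1$ the ambient space is the product of a complete surface with $\R$. The domain has linear area growth, and its cross-sections $\{x=R\}$ have length less than $1$. A complete domain with sublinear volume growth is thin, by the use of linear cutoffs. So in products the sublinear threshold given by Theorem \ref{main}(c) is optimal.
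\end{Remark}

\end{document}
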